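\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\legendre}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\tleg}[2]{\big(\frac{#1}{#2}\big)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
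\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the Bruin--Hemenway criteria for congruent primes and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruin and Hemenway found two quadratic symbols attached to a prime $p$. One decides whether $16$ divides the class number of $\QQ(\sqrt{-p})$. The other decides whether the $2$-torsion of the Tate--Shafarevich group of $y^2=x^3-p^2x$ is divisible by $4$.

We give short proofs of both criteria. Each is read off from the factorization of $a+\sqrt p$, where $a^2-(1+i)b^2=p$ in Gaussian integers. The first symbol is an Artin symbol and the second is a single value of the Cassels--Tate pairing. No equations for covering curves and no machine computations are needed.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns two questions about a prime $p$.
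\begin{enumerate}
\item Which powers of $2$ divide the class number of $\QQ(\sqrt{-p})$?
\item By which powers of $2$ is the $2$-torsion divisible in the Tate--Shafarevich group of the congruent number curve $E_p\colon y^2=x^3-p^2x$?
\end{enumerate}
Bruin and Hemenway \cite{BH} carried both one step beyond the classical answers. Our purpose is to give simpler proofs of their two theorems.

For $p\equiv1\pmod 4$, let $h(-4p)$ be the class number of $\QQ(\sqrt{-p})$. Put
\begin{align*}
V(e)&=\{p\text{ prime}: p\equiv 1\pmod 4\text{ and }2^e\mid h(-4p)\},\\
W(e)&=\{p\text{ prime}: p\equiv 1\pmod 8\text{ and }\Sha(E_p)[2]\subset 2^{e-1}\Sha(E_p)\}.
\end{align*}
The classical answers are due to Barrucand and Cohn \cite{BC} for $V(3)$ and essentially to Bastien (see \cite{Tu}) for $W(2)$. They say that
\begin{equation}\label{E:classical}
V(3)=W(2)=\Big\{p\text{ prime}: p\equiv 1\pmod 8\text{ and }\legendre{1+i}{p}=1\Big\}.
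\end{equation}
We recover \eqref{E:classical} along the way.

Let $\alpha=\sqrt{1+i}$. For $p$ in the set on the right of \eqref{E:classical}, choose an algebraic integer $\delta\in\QQ(\alpha)$ whose norm to $\QQ(i)$ is $p$, and a prime $\fp$ of $\QQ(\alpha)$ above $p$ that does not contain $\delta$. The completion at $\fp$ is $\QQ_p$, and we choose a primitive eighth root of unity $\zeta$ in it. The theorems hold for all such choices, so the symbols in them depend only on $p$.

\begin{theoremA}[Bruin--Hemenway]
\[
V(4)=\Big\{p\text{ prime}: p\equiv 1\pmod 8\text{ and }\legendre{1+i}{p}=\legendre{\alpha\delta}{\fp}=1\Big\}.
\]
\end{theoremA}

\begin{theoremB}[Bruin--Hemenway]
\[
W(3)=\Big\{p\text{ prime}: p\equiv 1\pmod 8\text{ and }\legendre{1+i}{p}=\legendre{\zeta\alpha\delta}{\fp}=1\Big\}.
\]
Moreover, if $p\in W(e)\setminus W(e+1)$ with $e\in\{1,2\}$, then $\Sha(E_p)[2^\infty]\simeq(\ZZ/2^e)^2$ and $p$ is not a congruent number.
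\end{theoremB}

In \cite{BH}, the set $W(e)$ is defined by the divisibility of any one of three classes $\xi_1,\xi_2,\xi_1+\xi_2$ that together generate $\Sha(E_p)[2]$. The last sentence of Theorem~B shows that each of them gives the sets $W(2)$ and $W(3)$ defined here.

\begin{remark}
If $\delta=a+b\alpha$ with $a,b\in\ZZ[i]$, then the symbol in Theorem~A is just $\tleg{b}{\fp}$. It equals $-1$ for
\[
41=(7-2i)^2-(1+i)(4i-2)^2\quad\text{and}\quad 113=(9-2i)^2-(1+i)(6i)^2,
\]
in agreement with $h(-164)=h(-452)=8$. The factor $\zeta$ separates these two primes: the congruent number $41$ lies in $W(3)$, whereas $113$ does not.
\end{remark}

\section{Consequences}

The two symbols can be eliminated between the theorems. The second assertion below is from \cite{BH}.

\begin{corollary}
A prime $p\equiv1\pmod 8$ lies in $W(3)$ if and only if $h(-4p)\equiv p-1\pmod{16}$. In particular, $V(4)\cup W(3)$ is infinite.
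\end{corollary}

\begin{proof}
Either condition puts $p$ in the set \eqref{E:classical}. There we have $\tleg{\alpha\delta}{\fp}=(-1)^{h(-4p)/8}$ and $\tleg{\zeta}{\fp}=(-1)^{(p-1)/8}$, which gives the equivalence. Hence the union contains every prime $p\equiv 9\pmod{16}$ in \eqref{E:classical}. There are infinitely many of these by Chebotarev's theorem, as the non-abelian octic field $\QQ(\zeta,\alpha)$ contains no primitive $16$th root of unity.
\end{proof}

\section{Some related results}

Other descriptions of $V(4)$ are due to Leonard and Williams \cite{LW} and to Stevenhagen \cite{St}. Milovic \cite{Mi1} proved that $V(4)$ is infinite and Koymans \cite{Ko} found its density. Theorem~A is an input to the work of Koymans and Milovic \cite{KM} on spins of primes. The quartic class field used in Section~\ref{S:class} is classical (see \cite{St,Mi1}). The strategy of evaluating its Artin map on a class of order $4$ is also known; compare \cite{Mi2}. The idea of working over $\ZZ[i]$ comes from \cite{BH}.

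For $E_p$, Evink, Top and Top \cite{ETT} revisit the classical step by a descent over $\QQ(\sqrt p)$. Criteria of another kind, in terms of representation numbers of ternary forms, go back to Tunnell \cite{Tu}; Xu \cite{Xu} has recently tied such numbers to the Cassels--Tate pairing. We know of no earlier proof of Theorem~B besides the one in \cite{BH}. From it we keep the passage to an isogenous curve, which we prove again as Lemma~\ref{L:isogeny}.

The torsor in Section~\ref{S:second} is a fibre of the norm map for a quadratic extension, a map studied by Kramer \cite{Kr}. The identity \eqref{E:f} is familiar from the construction of R\'edei's dihedral fields \cite{Re}. Closest in spirit to Proposition~\ref{P:pairing} are the results of Smith \cite[\S3]{Sm} and Morgan \cite{Mo} on how the Cassels--Tate pairing changes under a quadratic twist. They concern classes that lie in the Selmer groups of both twists. One of our two classes does not, and we make no use of these results.

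\section{Preliminaries}\label{S:prelim}

We write $K=\QQ(i)$, $k=\QQ(\sqrt{-p})$ and $H=\QQ(i,\sqrt p)$. A bar denotes conjugation in $K/\QQ$, and $(\cdot,\cdot)_w$ is the quadratic Hilbert symbol at a place $w$.

Let $p\equiv 1\pmod 8$. We often use that $-1$, $2$ and $\pm i$ are squares in $\QQ_p$. In particular $\tleg{1+i}{p}$ does not depend on the choice of $i$ modulo $p$. Since $p=m^2+16n^2$, either prime of $K$ above $p$ has a generator $\pi=m+4ni$.

\begin{lemma}\label{L:pi}
The extension $K(\sqrt\pi)/K$ is ramified only at $\pi$, and the Artin symbol of an ideal $(c)$ prime to $\pi$ is $\tleg{c}{\pi}$. The element $\pi$ is a square in $K_{\bar\pi}$, and it is a square in $K_{1+i}$ if $\tleg{1+i}{p}=1$.
\end{lemma}

\begin{proof}
The first claim holds because $\pi\equiv\pm1$ is a square modulo $4$. By Hilbert reciprocity, the Artin symbol of $(c)$ is $\prod_{w\ne\pi}(c,\pi)_w=(c,\pi)_\pi=\tleg{c}{\pi}$. Now take $c=1+i$ and $c=\bar\pi$, and note that $\tleg{\bar\pi}{\pi}=\tleg{2m}{p}=\tleg{p}{|m|}=1$.
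\end{proof}

For the rest of this section, suppose also that $\tleg{1+i}{p}=1$, so that $p$ splits completely in $\QQ(\alpha)$. Let us check that $\delta$ and $\fp$ exist. The polynomial $X^2-(1+i)$ is Eisenstein at the only prime dividing its discriminant. So $\QQ(\alpha)$ has ring of integers $\ZZ[i][\alpha]$, discriminant $2^9$ and Minkowski bound less than $4$. The only prime of norm less than $4$ is $(\alpha)$, so the class number is $1$. As the relative norm $-i$ of $1+\alpha$ generates $\ZZ[i]^\times$, there is an integer $\delta$ of relative norm $p$. Any such $\delta$ lies in just two of the four primes above $p$.

Given $\delta$ and $\fp$, we always take $\pi$ below $\fp$ and write $\delta=a+b\alpha$ with $a,b\in\ZZ[i]$. Then
\[
a^2-(1+i)b^2=p,
\]
and $a,b$ are prime to $p$ because $p$ is squarefree in $\ZZ[i]$. Since $a-b\alpha=p/\delta$ lies in $\fp$,
\begin{equation}\label{E:delta}
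\delta\equiv 2a\equiv 2b\alpha\pmod{\fp}.
\end{equation}
Both theorems rest on the following factorization.

\begin{lemma}\label{L:theta}
The element $\theta=a+\sqrt p$ generates an ideal $\ft_1\fb^2$ of $H$, where $\ft_1$ is a prime above $2$ and $\fb$ is an integral ideal with $N_{H/K}\fb=(b)$.
\end{lemma}

\begin{proof}
Put $\theta'=a-\sqrt p$. Then $\theta\theta'=(1+i)b^2$ and $\theta-\theta'=2\sqrt p$. No odd prime divides both $\theta$ and $\theta'$, so $\theta$ has even valuation at every odd prime. The prime $1+i$ splits in $H$, and the valuations of $\theta$ at its two factors add up to the valuation of $(1+i)b^2$. Hence exactly one of them is odd. Taking norms gives $N_{H/K}\fb=(b)$.
\end{proof}

\section{Class groups and Artin symbols}\label{S:class}

\begin{proof}[Proof of Theorem~A]
Let $p\equiv1\pmod4$ and let $\ft$ be the prime of $k$ above $2$. By genus theory, $\Cl(k)[2^\infty]$ is cyclic, $[\ft]$ has order $2$, and $H$ is the class field of $2\Cl(k)$. So $4\mid h(-4p)$ exactly when $\ft$ splits in $H$, that is, when $p\equiv 1\pmod 8$. Assume this from now on.

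Let $M=H(\sqrt\pi)=H(\sqrt{\bar\pi})$. By Lemma~\ref{L:pi}, a prime that ramifies in $M/H$ would divide both $\pi$ and $\bar\pi$. Hence $M/k$ is unramified. It is cyclic of degree $4$, because the automorphism given by $i\mapsto-i$ and $\sqrt\pi\mapsto\sqrt{\bar\pi}\mapsto-\sqrt\pi$ has order $4$ and fixes $i\sqrt\pi\sqrt{\bar\pi}$. Thus $M$ is the class field of $4\Cl(k)$.

Let $\fc$ be an ideal of $H$ prime to $p$, with $N_{H/K}\fc=(c)$. Its Artin symbol in $M/H$ equals that of $N_{H/k}\fc$ in $M/k$, and restricts to that of $(c)$ in $K(\sqrt\pi)/K$. This restriction is injective, so Lemma~\ref{L:pi} gives
\begin{equation}\label{E:artin}
[N_{H/k}\fc]\in4\Cl(k)\iff\legendre{c}{\pi}=1.
\end{equation}
A class of order $2^j>1$ lies in $4\Cl(k)$ if and only if $2^{j+2}\mid h(-4p)$. If $\fc$ is a prime above $2$, its two norms are $\ft$ and $(1+i)$, and \eqref{E:artin} is the description of $V(3)$ in \eqref{E:classical}.

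For $p\in V(3)$, take $\fc=\fb$. By Lemma~\ref{L:theta} the ideal $\ft\,(N_{H/k}\fb)^2$ is principal, so $[N_{H/k}\fb]$ has order $4$. Therefore $p\in V(4)$ if and only if $\tleg{b}{\pi}=1$. By \eqref{E:delta}, this symbol equals $\tleg{\alpha\delta}{\fp}$.
\end{proof}

\section{Congruent numbers: the isogeny step}\label{S:isogeny}

Let $p\equiv1\pmod 8$. We use the curves
\[
A\colon y^2=x^3+4x\qquad\text{and}\qquad A_p\colon y^2=x^3+4p^2x,
\]
and the dual $2$-isogenies $\phi\colon E_p\to A_p$ and $\psi\colon A_p\to E_p$ with kernels generated by $(0,0)$. Their Selmer groups $\Sel^\phi$ and $\Sel^\psi$ lie in $\QQ^\times/\QQ^{\times2}$. The corresponding Kummer maps on $A_p$ and $E_p$ send $(x,y)$ to $x$, and $(0,0)$ to the coefficient of $x$ in the equation \cite[Proposition~X.4.9]{Si}.

The Cassels--Tate pairing $\langle\cdot,\cdot\rangle$ is alternating, and it has the following property (see \cite{Ca1,Ca2} and \cite[\S2]{Fi}).

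\begin{theorem}[Cassels]\label{T:duality}
Let $\lambda\colon E\to E'$ be an isogeny of elliptic curves over $\QQ$ with dual $\lambda^\vee$. Then $\lambda\Sha(E)$ is the orthogonal complement of $\Sha(E')[\lambda^\vee]$ in $\Sha(E')$.
\end{theorem}

\begin{lemma}\label{L:isogeny}
We have $\Sel^\psi=\langle-1,p\rangle$ and $\Sel^\phi\subset\langle2,p\rangle$. The group $\Sel^\phi$ maps onto $\Sha(E_p)[2]$, and $\psi$ maps $\Sha(A_p)$ isomorphically onto $2\Sha(E_p)$.
\end{lemma}

\begin{proof}
On a curve $y^2=x(x^2+c)$ with $c\in\ZZ$, the coordinate $x$ has even valuation at each prime not dividing $c$. Also, $x\ge0$ on $A_p(\RR)$. Hence $\Sel^\phi\subset\langle2,p\rangle$ and $\Sel^\psi\subset\langle-1,p\rangle$. The points $(\pm p,0)$ account for all of the latter group, so $\Sha(A_p)[\psi]=0$. It follows that $\Sha(E_p)[2]=\Sha(E_p)[\phi]$ and, by Theorem~\ref{T:duality}, that $\Sha(A_p)=\phi\Sha(E_p)$. Finally, $\psi\phi=2$.
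\end{proof}

We identify $A$ with $A_p$ over $\QQ(\sqrt p)$ by $(x,y)\mapsto(px,p\sqrt p\,y)$. This identifies $A[2]$ with $A_p[2]$ over $\QQ$. In the usual description of $2$-descent, $H^1(\QQ,A_p[2])$ consists of the square classes of square norm in the algebra $\QQ[X]/(X^3+4p^2X)=\QQ\times K$, where $X=(0,2ip)$. These are the classes $(N\gamma,\gamma)$ with $N=N_{K/\QQ}$, so
\[
H^1(\QQ,A[2])=H^1(\QQ,A_p[2])=K^\times/K^{\times2},
\]
and likewise over each completion of $\QQ$. The Kummer maps are $x-2i$ on $A$ and $x-2ip$ on $A_p$. In particular,
\begin{equation}\label{E:Q}
Q=(2,4)\in A(\QQ)\quad\text{has Kummer image}\quad 2-2i=(1+i)(1-i)^2.
\end{equation}

Write $[\gamma]$ for the image of $\gamma\in K^\times$ in $H^1(\QQ,A_p)$. The map $\psi\colon A_p[2]\to E_p[\phi]\simeq\mu_2$ is the Weil pairing with $(0,0)$, since both have the same kernel. Hence $\psi[\gamma]$ is the image of $N\gamma\in H^1(\QQ,E_p[\phi])$. Here is what we need about the local triviality of $[\gamma]$.
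\begin{enumerate}[(i)]
\item At infinity there is no condition, as $K\otimes\RR=\CC$. At a prime not dividing $2p$ we have good reduction, and the condition is that $\gamma$ has even valuations above it.
\item At $2$ the class $[1+i]$ is trivial, by \eqref{E:Q} and because $\sqrt p\in\QQ_2$.
\item At $p$ the condition is that both images of $\gamma$ in $\QQ_p^\times/\QQ_p^{\times2}$ lie in $\{1,p\}$. Indeed, $A_p(\QQ_p)/2A_p(\QQ_p)$ has order $4$, and the points $(0,0)$ and $(2ip,0)$ have images $(-2ip,2ip)=(p,p)$ and $(-8p^2,4ip)=(1,p)$.
\end{enumerate}

\begin{lemma}\label{L:generators}
We have $p\in W(2)$ if and only if $\tleg{1+i}{p}=1$. In that case $\Sha(A_p)[2]$ is generated by $[1+i]$ and $[\bar\pi]$.
\end{lemma}

\begin{proof}
Suppose that $\tleg{1+i}{p}=1$. By Lemma~\ref{L:pi} and its conjugate, $\bar\pi=p/\pi$ is a square at $1+i$ and at $\pi$, and is $p$ times a square at $\bar\pi$. So (i)--(iii) show that $[1+i]$ and $[\bar\pi]$ lie in $\Sha(A_p)[2]$. Since $N(1+i)=2$ and $N\bar\pi=p$, their images under $\psi$ generate $\Sha(E_p)[2]$. By Lemma~\ref{L:isogeny}, we have $p\in W(2)$ and the two classes generate $\Sha(A_p)[2]$.

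Conversely, let $p\in W(2)$. The class $\psi[1+i]$ is locally trivial away from $p$ by (i) and (ii), and at $p$ because $2$ is a square there. So it lies in $\Sha(E_p)[2]$ and equals $\psi\eta$ for some $\eta\in\Sha(A_p)$. The difference $\eta-[1+i]$ comes from $H^1(\QQ,A_p[\psi])$, whence $\eta=[\gamma]$ with $N\gamma\in2\QQ^{\times2}$. Together with (i), this forces $\gamma=(1+i)i^jp^l$ up to squares. Now (iii) gives $\tleg{1+i}{p}=1$.
\end{proof}

\section{The second descent}\label{S:second}

Let $p\in W(2)$. It remains to pair the two generators of $\Sha(A_p)[2]$. We write the pairing with values $\pm1$ and use the following general formula.

\begin{theorem}[Cassels \cite{Ca3}; Fisher, Schaefer and Stoll \cite{FSS}]\label{T:formula}
Let $E\colon y^2=F(x)$ be an elliptic curve over $\QQ$, with $F$ a monic cubic, and let $\Lambda=\QQ[X]/(F)$. Let $D$ be a torsor representing an element of $\Sha(E)[2]$, and let $\mu\in\Lambda^\times$ represent an element of the $2$-Selmer group. Let $\mathbf f=(f_T)\in\Lambda\otimes\QQ(D)$ be a Galois-equivariant family of functions indexed by the points $T$ of order $2$. Suppose that $\dv f_T$ is twice a divisor of class $T\in E=\Pic^0D$ and that $\prod_Tf_T$ is a square in $\QQ(D)$. Then
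\[
\langle [D],[\mu]\rangle=\prod_v(\mathbf f(P_v),\mu)_{\Lambda\otimes\QQ_v}
\]
for any points $P_v\in D(\QQ_v)$ away from the zeros and poles of the $f_T$. Here $v$ runs over the places of $\QQ$, and each term is the product of the Hilbert symbols of the factors of $\Lambda\otimes\QQ_v$.
\end{theorem}

For $E=A_p$ it suffices to find one function $f\in K(D)$, belonging to $T=(2ip,0)$, since we may then take $\mathbf f=(f\bar f,f)$. Let $\mu=(p,\bar\pi)$. For $c\in(K\otimes\QQ_v)^\times$ we have $(Nc,p)_v=\prod_{w\mid v}(c,p)_w$, and $p\bar\pi$ is $\pi$ times a square. So the formula becomes
\begin{equation}\label{E:pairing}
\langle[D],[\bar\pi]\rangle=\prod_v\prod_{w\mid v}(f(P_v),\pi)_w,
\end{equation}
where $w$ runs over the places of $K$.

\begin{proposition}\label{P:pairing}
For $p\in W(2)$ we have $\displaystyle\langle[1+i],[\bar\pi]\rangle=\legendre{\zeta\alpha\delta}{\fp}$.
\end{proposition}

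\begin{proof}
\emph{The torsor.} Let $D$ be the twist of the curve $A$ by the involution $P\mapsto Q-P$ along $\QQ(\sqrt p)/\QQ$. Thus $D$ has the same geometric points as $A$, and a Galois element $\sigma$ sends $P$ to $\sigma P$ or $Q-\sigma P$ according as it fixes $\sqrt p$ or not. The involution $P\mapsto -P$ gives $A_p$ in the same way, so addition makes $D$ a torsor under $A_p$.

If $2R=Q$, then $Q-\sigma R=\sigma R$, so the twisted and untwisted actions agree on $R$. Hence $D$ is represented by the Kummer cocycle $\sigma\mapsto\sigma R-R$ of $Q$. By \eqref{E:Q} we have $[D]=[1+i]$.

\smallskip
\emph{The function.} Let a prime $'$ denote the involution of the function field $H(A)$ that acts by $\sqrt p\mapsto-\sqrt p$ on $H/K$ and by $P\mapsto Q-P$ on $K(A)$. Its fixed field is $K(D)$. Put
\[
g=\theta\,(x-2i)\in H(A).
\]
Let $Y=\ell(X)$ be the line through the generic point $P$ and $Q-P$; its coefficients are fixed by the involution. Its third point on $A$ is $-Q$, so
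\[
X^3+4X-\ell(X)^2=(X-x)(X-x')(X-2).
\]
Setting $X=2i$ gives $(x-2i)(x'-2i)(2-2i)=\ell(2i)^2$. Since $\theta\theta'=(1+i)b^2$, it follows from \eqref{E:Q} that $gg'=z^2$, where $z=b\,\ell(2i)/(1-i)\in K(D)$. We take
\begin{equation}\label{E:f}
f=g+g'+2z=\frac{(g+z)^2}{g}.
\end{equation}
This is nonzero, because $z'=z$ while $g$ and $g'$ have different poles. The first expression shows that $f\in K(D)$. As $\dv g=2(T)-2(O)$ with $T=(2i,0)$, the second shows that $\dv f$ is twice a divisor of class $T$. So \eqref{E:pairing} applies. We choose each $P_v$ away from the zeros and poles of $g$ and $g+z$. Then $f(P_v)$ and $g(P_v)$ have the same square class in $K_w(\sqrt p)$.

\smallskip
\emph{The places $w\neq\pi$.} At infinity, at $1+i$ and at $\bar\pi$, the element $\pi$ is a square by Lemma~\ref{L:pi}. At a finite place $w\nmid2p$, the extension $K_w(\sqrt p)/K_w$ is unramified. In it, $\theta$ has even valuation by Lemma~\ref{L:theta}, and so does $x(P_v)-2i$, because the roots $0,\pm2i$ are distinct modulo $w$. Thus $f(P_v)$ has even valuation at $w$, while $\pi$ is a unit. In all these cases $(f(P_v),\pi)_w=1$.

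\smallskip
\emph{The place $\pi$.} Embed $\QQ(\alpha)$ in $K_\pi=\QQ_p$ by means of $\fp$. Here $\pi$ is $p$ times a square. So $(c,\pi)_\pi=1$ if and only if $c\in\{1,p\}\QQ_p^{\times2}$, that is, if and only if $c$ is a square in $\QQ_p(\sqrt p)$. The pairing is therefore trivial exactly when $g(P_p)$ is a square in $\QQ_p(\sqrt p)$.

Put $\beta=\alpha/\zeta$ and $s=-\alpha\beta$, so that $\beta^2=1-i$ and $s^2=2$. The elements $r_1=s\beta$, $r_2=s\alpha$, $r_3=s$ of $\QQ_p$ are square roots of $x(Q)-2i$, $x(Q)+2i$, $x(Q)$, with product $-y(Q)$. The classical halving formula (see \cite[\S2]{BZ}) then gives a point $R\in A(\QQ_p)$ with $2R=Q$ and $x(R)=x(Q)+r_1r_2+r_1r_3+r_2r_3$. Using $\zeta^2+\beta^2=1$, we find
\[
x(R)-2i=(r_1+r_2)(r_1+r_3)=2\beta(1+\zeta)(1+\beta)=\beta\,(1+\zeta+\beta)^2\neq0.
\]
The two Galois actions agree on $R$, so $R\in D(\QQ_p)$. For $P_p$ close to $R$, the value $g(P_p)$ has the same square class as $g(R)$, namely that of $\theta\beta$. This is a unit of $\QQ_p(\sqrt p)$ with residue $a\beta$. Hence the pairing equals $\tleg{a\beta}{\fp}$. By \eqref{E:delta} we have $\zeta\alpha\delta\equiv2\zeta^2a\beta\pmod{\fp}$, which completes the proof.
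\end{proof}

\begin{proof}[Proof of Theorem~B]
Lemma~\ref{L:generators} describes $W(2)$, which contains $W(3)$. Let $p\in W(2)$. By Lemma~\ref{L:isogeny}, the injection $\psi$ carries $\Sha(A_p)[2]$ onto $\Sha(E_p)[2]$ and $2\Sha(A_p)$ onto $4\Sha(E_p)$. So $p\in W(3)$ if and only if $\Sha(A_p)[2]\subset2\Sha(A_p)$. By Theorem~\ref{T:duality}, this means that the pairing is trivial on $\Sha(A_p)[2]$. As the pairing is alternating, Lemma~\ref{L:generators} and Proposition~\ref{P:pairing} give the stated criterion.

Now let $p\in W(e)\setminus W(e+1)$. Put $G=\Sha(E_p)$ if $e=1$, and $G=\Sha(A_p)\simeq2\Sha(E_p)$ if $e=2$. Then $G[2]\simeq\Sha(E_p)[2]$ has order at most $4$ and is not contained in $2G$. The alternating pairing on $G[2]$ is therefore nontrivial, so it is nondegenerate and $G[2]$ has order $4$. Thus $G[2]\cap2G=0$, which gives $G[2^\infty]\simeq(\ZZ/2)^2$ and $\Sha(E_p)[2^\infty]\simeq(\ZZ/2^e)^2$.

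Comparing orders, we see that $\Sel^\phi$ injects into $\Sha(E_p)$, so $A_p(\QQ)=\phi E_p(\QQ)$. Hence $E_p(\QQ)/2E_p(\QQ)=E_p(\QQ)/\psi A_p(\QQ)$ has order $4$. Since $E_p[2]$ is rational, the rank is $0$.
\end{proof}

\section{Comparison with the original proofs}

The proof of Theorem~A in \cite{BH} compares the class groups of $k$ and $H$ by Dirichlet's class number relation. It then translates divisibility into a quartic norm equation, reduces this to a conic, and controls the primitivity of the solutions. Here the norm of $\fb$ is visibly a class of order $4$, and Artin reciprocity gives both implications at once.

The proof of Theorem~B in \cite{BH} determines the fake $2$-Selmer set of an explicit quartic. This requires the $S$-units of a quartic field, prime elements of an octic field normalized by means of its units, a computed $2$-adic image, and reciprocity relations among conjugate primes. Here the general formula of Theorem~\ref{T:formula} replaces the theory of fake Selmer sets, and those computations disappear. Because the torsor comes from the point $Q$, the function we need is $\theta(x-2i)$ up to a square. Because $\pi$ is a square at $1+i$, there is no $2$-adic term.

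The argument also shows why the two criteria are so similar. Each tests whether a multiple of $\theta$ is a square in $\QQ_p(\sqrt p)$. For the class group the multiple is $\theta\sqrt{1+i}$. For $\Sha(E_p)$ it is $\theta\sqrt{1-i}$, the second factor coming from a half of $Q$. Their ratio is $\zeta$.

\begin{thebibliography}{ETT}

\bibitem[BC]{BC} P. Barrucand and H. Cohn, \emph{Note on primes of type $x^2+32y^2$, class number, and residuacity}, J. Reine Angew. Math. \textbf{238} (1969), 67--70.

\bibitem[BZ]{BZ} B. M. Bekker and Yu. G. Zarhin, \emph{The divisibility by $2$ of rational points on elliptic curves}, arXiv:1702.02255.

\bibitem[BH]{BH} N. Bruin and B. Hemenway, \emph{On congruent primes and class numbers of imaginary quadratic fields}, Acta Arith. \textbf{159} (2013), 63--87; arXiv:1110.5959.

\bibitem[Ca1]{Ca1} J. W. S. Cassels, \emph{Arithmetic on curves of genus $1$, IV. Proof of the Hauptvermutung}, J. Reine Angew. Math. \textbf{211} (1962), 95--112.

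\bibitem[Ca2]{Ca2} J. W. S. Cassels, \emph{Arithmetic on curves of genus $1$, VIII. On conjectures of Birch and Swinnerton-Dyer}, J. Reine Angew. Math. \textbf{217} (1965), 180--199.

\bibitem[Ca3]{Ca3} J. W. S. Cassels, \emph{Second descents for elliptic curves}, J. Reine Angew. Math. \textbf{494} (1998), 101--127.

\bibitem[ETT]{ETT} T. Evink, J. Top and J. D. Top, \emph{A remark on prime (non)congruent numbers}, arXiv:2105.01450.

\bibitem[Fi]{Fi} T. A. Fisher, \emph{The Cassels--Tate pairing and the Platonic solids}, J. Number Theory \textbf{98} (2003), 105--155.

\bibitem[FSS]{FSS} T. Fisher, E. F. Schaefer and M. Stoll, \emph{The yoga of the Cassels--Tate pairing}, LMS J. Comput. Math. \textbf{13} (2010), 451--460; arXiv:0710.2079.

\bibitem[Ko]{Ko} P. Koymans, \emph{The $16$-rank of $\QQ(\sqrt{-p})$}, arXiv:1809.07167.

\bibitem[KM]{KM} P. Koymans and D. Milovic, \emph{Spins of prime ideals and the negative Pell equation $x^2-2py^2=-1$}, arXiv:1611.10337.

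\bibitem[Kr]{Kr} K. Kramer, \emph{Arithmetic of elliptic curves upon quadratic extension}, Trans. Amer. Math. Soc. \textbf{264} (1981), 121--135.

\bibitem[LW]{LW} P. A. Leonard and K. S. Williams, \emph{On the divisibility of the class numbers of $\QQ(\sqrt{-p})$ and $\QQ(\sqrt{-2p})$ by $16$}, Canad. Math. Bull. \textbf{25} (1982), 200--206.

\bibitem[Mi1]{Mi1} D. Milovic, \emph{The infinitude of $\QQ(\sqrt{-p})$ with class number divisible by $16$}, arXiv:1502.00541.

\bibitem[Mi2]{Mi2} D. Milovic, \emph{On the $16$-rank of class groups of $\QQ(\sqrt{-8p})$ for $p\equiv-1\bmod 4$}, arXiv:1511.07127.

\bibitem[Mo]{Mo} A. Morgan, \emph{Hasse principle for Kummer varieties in the case of generic $2$-torsion}, arXiv:2309.02374.

\bibitem[Re]{Re} L. R\'edei, \emph{Ein neues zahlentheoretisches Symbol mit Anwendungen auf die Theorie der quadratischen Zahlk\"orper. I}, J. Reine Angew. Math. \textbf{180} (1939), 1--43.

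\bibitem[Si]{Si} J. H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Mathematics 106, Springer, 1986.

\bibitem[Sm]{Sm} A. Smith, \emph{Governing fields and statistics for $4$-Selmer groups and $8$-class groups}, arXiv:1607.07860.

\bibitem[St]{St} P. Stevenhagen, \emph{Divisibility by $2$-powers of certain quadratic class numbers}, J. Number Theory \textbf{43} (1993), 1--19.

\bibitem[Tu]{Tu} J. B. Tunnell, \emph{A classical Diophantine problem and modular forms of weight $3/2$}, Invent. Math. \textbf{72} (1983), 323--334.

\bibitem[Xu]{Xu} S. Xu, \emph{Representation defects and Cassels pairings for congruent number curves: R\'edei symbols and governing fields}, arXiv:2609.03238.

\end{thebibliography}

\end{document}
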